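\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathcal A}}
\newcommand\N{{\mathcal N}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Sc{{\mathcal S}}
\newcommand\ad{\operatorname{ad}}
\newcommand\spn{\operatorname{span}}
\newcommand\arsinh{\operatorname{arsinh}}

\title{Bispectrality characterizes the Jacobi type polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dur\'an and de la Iglesia proved that the Jacobi type polynomials are bispectral. We prove the converse. Suppose that polynomials $q_n$, $\deg q_n=n$, are eigenfunctions of a differential operator whose leading coefficient has at least two distinct zeros, and that they satisfy a recurrence relation of fixed length for the multiplication by some nonconstant polynomial. Then, up to an affine change of variable, they are of Jacobi type. No orthogonality is assumed, and the orders of both equations are arbitrary. We also determine all the recurrence relations of the Jacobi type polynomials, integer parameters included.
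\end{abstract}

\maketitle

\section{Introduction and results}

The bispectral problem goes back to Duistermaat and Gr\"unbaum \cite{DG}. Its polynomial version asks for the sequences $(q_n)_{n\ge0}$ of complex polynomials, $\deg q_n=n$, that satisfy both a differential equation
\begin{equation}\label{de}
Dq_n=\lambda_nq_n,\qquad D=\sum_{i=0}^Na_i(x)\partial^i,\quad \partial=\frac{d}{dx},\quad N\ge1,\quad a_N\ne0,
\end{equation}
and a recurrence relation
\begin{equation}\label{rr}
Q(x)q_n(x)=\sum_{j=-r}^r\gamma_{n,j}q_{n+j}(x).
\end{equation}
Here $Q$ is a nonconstant polynomial, $r$ does not depend on $n$, and $q_j=0$ for $j<0$. We call such a sequence bispectral. Any of the $\gamma_{n,j}$ may vanish, so it is enough to have \eqref{rr} for large $n$.

The case $Q(x)=x$ is now understood. For orthogonal polynomials it is the Bochner--Krall problem. After partial results such as \cite{KL,BRS}, Castillo and Shapiro \cite{CS} have classified all the solutions with a three-term recurrence relation, and Castillo \cite{Ca} has classified those with a longer one.

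For $\deg Q>1$ the results we know start from a given construction. Darboux transforms of the Jacobi polynomials and their differential equations were studied in \cite{GY,Il,ddI1}. Dur\'an and de la Iglesia \cite{ddI} proved that the Jacobi type polynomials, defined below, always satisfy recurrence relations \eqref{rr}. They found all the possible $Q$ in a special case (generic parameters and consecutive degrees), and conjectured the answer in two further examples. The same question for Charlier type, Meixner type and exceptional polynomials is treated in \cite{Du1,DR,Du2}.

In this paper we show that the construction of \cite{ddI} is exhaustive. Let $\alpha,\beta\in\CC$ with $\alpha,\beta,\alpha+\beta\ne-1,-2,\dots$. We normalize the Jacobi polynomials as in \cite{ddI},
$$
J_n(x)=J_n^{\alpha,\beta}(x)=\frac{(\alpha+\beta+1)_n}{n!}\,{}_2F_1\Big(-n,n+\alpha+\beta+1;\beta+1;\frac{1+x}2\Big),
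$$
and put $\theta_n=n(n+\alpha+\beta+1)$ and $\varepsilon_n=(\alpha+1)_n/(\beta+1)_n$. Take two finite dimensional subspaces $\Rc,\Sc$ of $\CC[\theta]$, with bases $R_1,\dots,R_{m_1}$ and $S_1,\dots,S_{m_2}$, and write $m=m_1+m_2$. We say that $(q_n)_n$ is of \emph{Jacobi type}, with data $(\alpha,\beta,\Rc,\Sc)$, if for large $n$ the polynomial $q_n$ is a multiple of the determinant of order $m+1$
\begin{equation}\label{det}
\begin{vmatrix}
J_n(x)&J_{n-1}(x)&\cdots&J_{n-m}(x)\\
\varepsilon_nR_i(\theta_n)&\varepsilon_{n-1}R_i(\theta_{n-1})&\cdots&\varepsilon_{n-m}R_i(\theta_{n-m})\\
S_k(\theta_n)&-S_k(\theta_{n-1})&\cdots&(-1)^mS_k(\theta_{n-m})
\end{vmatrix},
\end{equation}
which has one row for each $i=1,\dots,m_1$ and one for each $k=1,\dots,m_2$. Up to normalization these are the polynomials of \cite{ddI}. The sets $G$ and $H$ of that paper are the sets of degrees of the elements of $\Rc$ and $\Sc$. We also allow complex parameters and the degree $0$, and we impose no condition for small $n$.

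Our main result is Theorem \ref{main}:
\begin{quote}
\emph{A sequence is of Jacobi type, up to an affine change of variable, if and only if it is bispectral and the leading coefficient $a_N$ in \eqref{de} has at least two distinct zeros.}
\end{quote}
The condition on $a_N$ cannot be removed, as the Hermite, Laguerre and Bessel polynomials show. The theorem extends the Jacobi case of \cite{CS} from $Q(x)=x$ to every $Q$ and every $r$.

We strengthen the bispectrality theorem of \cite{ddI} in two more ways. First, the determinantal form need not be assumed. Any sequence of linear combinations of a fixed number of consecutive Jacobi polynomials that satisfies \eqref{de} is of Jacobi type, and hence bispectral (Theorem \ref{quasi}). Second, we find all the recurrence relations. Define a basis of $\CC[\theta]$ and, for $c\in\CC$, a linear operator $T_c$ on $\CC[\theta]$ by
\begin{equation}\label{T}
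U_k(\theta)=\prod_{i=1}^k\big(\theta+i(\alpha+\beta+1-i)\big),\qquad T_cU_k=2k(c-k)U_{k-1},\quad k\ge0,
\end{equation}
where $U_0=1$ and $U_{-1}=0$. Then the polynomials \eqref{det} satisfy \eqref{rr} if and only if
\begin{equation}\label{stab}
Q(T_\beta-1)\Rc\subset\Rc\quad\text{and}\quad Q(1-T_\alpha)\Sc\subset\Sc
\end{equation}
(Theorem \ref{alg}). This holds for all the data, and it settles the two examples left open in \cite{ddI}.

We do not classify the bispectral sequences with $a_N=c(x-x_0)^p$. Example \ref{exotic} shows that something new happens there. It has a five-term recurrence relation, and it is not a combination of a fixed number of consecutive orthogonal polynomials of any kind.

Some of our tools come from earlier work. Describing a bispectral algebra as the stabilizer of finitely many conditions, each attached to one point, is an idea of Wilson \cite{Wi}. The identity \eqref{adc} below is an ad-condition in the sense of \cite{DG,Re}, and for $Q(x)=x$ it appears in this form in \cite[Section 2]{Ca}. Dual bases and the counting of indicial roots are used in \cite{CS}, where the count rests on the symmetry of $D$. We have no such symmetry. We replace it by the action of $Q$ on the local solutions of the transposed equation.

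The paper is organized as follows. Section 2 collects some preliminaries. In Section 3 we find the functionals that annihilate the polynomials \eqref{det}. Sections 4 and 5 deal with their recurrence relations and their differential equations. The main theorem is proved in Section 6.

\section{Preliminaries}

We write $\PP=\CC[x]$, $\PP_j$ for the polynomials of degree at most $j$, and $\sigma=1-x^2$. The algebra $\PP[\partial]$ of differential operators with polynomial coefficients acts on the dual space $\PP^*$ by $\langle fu,p\rangle=\langle u,fp\rangle$ and $\langle\partial u,p\rangle=-\langle u,p'\rangle$. The transpose of $D=\sum a_i\partial^i$ is
$$
P=\sum_i(-\partial)^i\circ a_i .
$$
The operator $D$ does not raise degrees if and only if $\deg a_i\le i$ for all $i$, that is, if and only if it belongs to the algebra generated by $\partial$ and $x\partial$. The transposes of these operators form the algebra generated by
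$$
E_-=\partial\circ(1-x),\qquad E_+=\partial\circ(1+x).
$$

Given $(q_n)_n$ with $\deg q_n=n$, let $(\ell_n)_n$ be the dual sequence, $\langle\ell_n,q_j\rangle=\delta_{n,j}$, and put
$$
M=\spn\{\ell_n:n\ge0\}=\{u\in\PP^*:\langle u,q_n\rangle=0\text{ for large }n\}.
$$
Assume now that \eqref{de} holds. Then $D$ does not raise degrees, and $\lambda_n=\lambda(n)$ for a polynomial $\lambda$ of degree $d\le N$, with $d=N$ exactly when $\deg a_N=N$. We have $d\ge1$, because $D$ is not a scalar. Also $P\ell_n=\lambda(n)\ell_n$. An element $f$ of a $\PP[\partial]$-module is called \emph{$P$-finite} if the elements $P^jf$, $j\ge0$, span a finite dimensional space.

\begin{lemma}\label{fin}
Assume \eqref{de}.
\begin{enumerate}
\item $M$ is the set of $P$-finite elements of $\PP^*$. In particular, a $P$-invariant space that contains $M$ with finite codimension equals $M$.
\item If $W\subset M$ is $P$-invariant and no nonzero polynomial is annihilated by all of $W$, then $W=M$.
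\item For large $n$, every eigenfunction of $D$ of degree $n$ is a multiple of $q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi(P)u=0$ for a polynomial $\chi\ne0$, then $\chi(\lambda(n))\langle u,q_n\rangle=0$ for all $n$, so $u\in M$. This gives (1).

The eigenspaces $\spn\{\ell_n:\lambda(n)=c\}$ are finite dimensional, and $W$ is the direct sum of its intersections with them. If one of these intersections is proper, then $W$ annihilates a nonzero combination of the $q_n$ with $\lambda(n)=c$. This gives (2).

Finally, for large $n$ we have $\lambda(n)\ne\lambda(j)$ for all $j<n$, which gives (3).
\end{proof}

We will use the classical local theory of linear differential equations \cite[Chapters 3 and 5]{PS}. Let $B$ be an operator of order $N$ with coefficients in $\CC((t))$, and let $\vartheta=t\,d/dt$. For some integer $k\ge1$, the equation $Bf=0$ has a basis of formal solutions
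\begin{equation}\label{formal}
f=e^\phi t^c\psi,\qquad \phi\in t^{-1/k}\CC[t^{-1/k}],\quad c\in\CC,\quad\psi\in\CC((t^{1/k}))[\log t].
\end{equation}
Define $\delta_\phi$ and the indicial polynomial $I_\phi\ne0$ by
\begin{equation}\label{ind}
e^{-\phi}Be^\phi=t^{-\delta_\phi}I_\phi(\vartheta)+\text{terms with higher powers of }t .
\end{equation}
The number of elements of the basis with exponential part $\phi$ is $\deg I_\phi$, so $\sum_\phi\deg I_\phi=N$.

If $B$ has convergent coefficients and $\deg I_0=N$, then $t=0$ is a regular singular point. In that case the formal solutions converge, and they are spanned by solutions $t^c\psi$ with $I_0(c)=0$ and $\psi\in\CC\{t\}[\log t]$. Every class modulo $\ZZ$ that contains a zero of $I_0$ occurs.

\section{Orthogonality properties}

For $a,b\in\CC$ define $\mu_{a,b}\in\PP^*$ by
$$
\langle\mu_{a,b},(1+x)^j\rangle=\frac{2^{a+b+j+1}(b+1)_j}{\Gamma(a+b+j+2)},\qquad j\ge0 .
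$$
These moments are entire functions of $a$ and $b$. When $\operatorname{Re}a,\operatorname{Re}b>-1$, the functional $\mu_{a,b}$ is integration over $(-1,1)$ against $(1-x)^a(1+x)^b/(\Gamma(a+1)\Gamma(b+1))$. By analytic continuation, for all $a,b$,
\begin{align}
(1+x)\mu_{a,b}&=(b+1)\mu_{a,b+1},&(1-x)\mu_{a,b}&=(a+1)\mu_{a+1,b},\label{mul}\\
E_-\mu_{a,b}&=2\mu_{a,b-1}-(a+b+1)\mu_{a,b},&E_+\mu_{a,b}&=(a+b+1)\mu_{a,b}-2\mu_{a-1,b}.\label{dif}
\end{align}

The polynomials $J_n$ are orthogonal, with nonzero norms, with respect to $\mu=\mu_{\alpha,\beta}$. Hence $\PP_j\mu$ consists of the functionals that annihilate $J_n$ for all $n>j$. For $R,S\in\CC[\theta]$ define $v_-(R),v_+(S)\in\PP^*$ by
$$
\langle v_-(R),J_n\rangle=\varepsilon_nR(\theta_n),\qquad\langle v_+(S),J_n\rangle=(-1)^nS(\theta_n),\qquad n\ge0 .
$$
If $R,S\ne0$, the quotient of two consecutive terms tends to $1$ for the first sequence and to $-1$ for the second. So the sum
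$$
\N=\PP\mu\oplus v_-(\CC[\theta])\oplus v_+(\CC[\theta])
$$
is direct. For integers $g,h,j\ge0$, let $\N^j_{g,h}$ be the set of functionals $p\mu+v_-(R)+v_+(S)$ with $\deg p\le j$, $\deg R<g$ and $\deg S<h$. An omitted index is unrestricted.

\begin{lemma}\label{mod}
Let $\kappa=2^{-\alpha-\beta}\Gamma(\alpha+\beta+1)$.
\begin{enumerate}
\item $v_-(U_k)=\kappa2^kk!\,\mu_{\alpha,\beta-k-1}$ and $v_+(U_k)=\kappa2^kk!\,\mu_{\alpha-k-1,\beta}$.
\item If $f\in\PP$ has degree $s\ge1$, then modulo $\PP_{s-1}\mu$,
$$
fv_-(R)\equiv v_-\big(f(T_\beta-1)R\big),\qquad fv_+(S)\equiv v_+\big(f(1-T_\alpha)S\big).
$$
\item $E_-\N^j_{g,h}\subset\N^j_{g+1,h}$ and $E_+\N^j_{g,h}\subset\N^j_{g,h+1}$.
\end{enumerate}
In particular, $\N$ is a $\PP[\partial]$-module.
\end{lemma}

\begin{proof}
We have $U_k(\theta_n)=(n+1)_k(n+\alpha+\beta-k+1)_k$. The Chu--Vandermonde sum gives
\begin{align*}
\langle\mu_{\alpha-k-1,\beta},J_n\rangle&=\frac{2^{\alpha+\beta-k}(\alpha+\beta+1)_n}{n!\,\Gamma(\alpha+\beta-k+1)}\,{}_2F_1(-n,n+\alpha+\beta+1;\alpha+\beta-k+1;1)\\
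&=\frac{(-1)^nU_k(\theta_n)}{\kappa2^kk!},
\end{align*}
first for $\alpha+\beta\notin\ZZ$ and then by continuity. The other formula in (1) follows from $J_n^{\alpha,\beta}(-x)=(-1)^n\varepsilon_nJ_n^{\beta,\alpha}(x)$.

By (1) and \eqref{mul}, $(1+x)v_-(U_k)=2k(\beta-k)v_-(U_{k-1})$ for $k\ge1$, and $(1+x)v_-(1)\in\CC\mu$. The same holds for $(1-x)v_+(U_k)$, with $\alpha$ in place of $\beta$. This proves (2) for $s=1$, and the general case follows by induction.

The space $\N^j_{g,h}$ is spanned by the $\mu_{\alpha,\beta+i}$, $-g\le i\le j$, and the $\mu_{\alpha-i,\beta}$, $1\le i\le h$. By \eqref{dif}, the first inclusion in (3) reduces to $\mu_{\alpha-i,\beta-1}\in\N^0_{1,i}$. This follows by induction on $i$ from
$$
2\mu_{\alpha-i,\beta-1}=\beta\mu_{\alpha-i,\beta}+(\alpha-i+1)\mu_{\alpha-i+1,\beta-1},
$$
which is the sum of the two identities \eqref{mul}. The second inclusion is symmetric. The last claim holds because $2\partial=E_-+E_+$.
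\end{proof}

Given the data $(\alpha,\beta,\Rc,\Sc)$, we put
$$
V=v_-(\Rc)\oplus v_+(\Sc),\qquad M_n=V\oplus\PP_{n-m-1}\mu,\quad n>m .
$$

\begin{lemma}\label{ort}
For large $n$, the determinant \eqref{det} has degree $n$ and spans the annihilator of $M_n$ in $\PP_n$. If $(q_n)_n$ is of Jacobi type, then $M_n=\spn\{\ell_0,\dots,\ell_{n-1}\}$ for large $n$, and $M=V\oplus\PP\mu$.
\end{lemma}

\begin{proof}
The coefficient of $J_n$ in \eqref{det} is, up to sign, the Casoratian of the $m$ sequences $\varepsilon_nR_i(\theta_n)$ and $(-1)^nS_k(\theta_n)$. The Casoratian of any subset of them is a nonvanishing factor times a rational function of $n$. It therefore vanishes either for all large $n$ or for no large $n$.

Suppose that the first case occurs, and take a minimal such subset. For large $n$, one of its members solves the difference equation for which the others are a fundamental system. It is then a linear combination of them for large $n$. This contradicts $V\cap\PP\mu=0$. So \eqref{det} has degree $n$ for large $n$.

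The annihilator of $\PP_{n-m-1}\mu$ in $\PP_n$ is spanned by $J_n,\dots,J_{n-m}$. On it $V$ imposes $m$ independent conditions, whose solution is \eqref{det}. Finally, for large $n$ the space $M_n$ has dimension $n$ and annihilates every $q_j$ with $j\ge n$. The remaining claims follow.
\end{proof}

\section{Recurrence relations}

\begin{theorem}\label{alg}
Let $(q_n)_n$ be of Jacobi type with data $(\alpha,\beta,\Rc,\Sc)$, and let $Q$ be a polynomial of degree $s\ge1$. Then $(q_n)_n$ satisfies a recurrence relation \eqref{rr} if and only if \eqref{stab} holds. In that case, for large $n$,
\begin{equation}\label{sym}
Q(x)q_n(x)=\sum_{j=-s}^s\gamma_{n,j}q_{n+j}(x),\qquad\gamma_{n,s},\gamma_{n,-s}\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{rr} holds, then $QM\subset M$. By Lemma \ref{ort} and Lemma \ref{mod}(2), this inclusion is \eqref{stab}.

Conversely, \eqref{stab} gives $QV\subset V+\PP_{s-1}\mu$. Hence, for large $n$,
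$$
QM_{n-s}\subset M_n,\qquad QM_{n-s+1}\subset M_{n+1},\qquad QM_{n-s+1}\not\subset M_n .
$$
The coefficient of $q_{n+j}$ in $Qq_n$ is $\langle Q\ell_{n+j},q_n\rangle$. By Lemma \ref{ort}, it vanishes for $j<-s$ and does not vanish for $j=-s$. The claims for $j\ge s$ follow by comparing degrees.
\end{proof}

\begin{remark}
Suppose that one polynomial $Q_0$, of degree $s_0\ge1$, satisfies \eqref{sym} for all $n\ge0$, as in \cite[Theorem 4.1]{ddI}. Then so does every nonconstant solution $Q$ of \eqref{stab}. Indeed, for $0\ne u\in M$ let $\deg u$ be the largest $n$ with $\langle u,q_n\rangle\ne0$. Then $\deg Q_0u=\deg u+s_0$ for all $u$, and $\deg Qu=\deg u+s$ when $\deg u$ is large. Applying this to $Q_0^jQu=QQ_0^ju$, with $j$ large, gives $\deg Qu=\deg u+s$ for all $u$.
\end{remark}

On the polynomials of degree at most $g$, the operator $T_c$ is nilpotent of index
$$
\rho(c,g)=\begin{cases}\max\{c,\,g-c+1\},&c\in\{1,\dots,g\},\\ g+1,&\text{otherwise.}\end{cases}
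$$
So \eqref{stab} is a finite linear system for the Taylor coefficients of $Q$ at $-1$ and $1$. In particular we have the following.

\begin{corollary}\label{div}
Suppose that the elements of $\Rc$ and $\Sc$ have degree at most $g$ and $h$, respectively. Then \eqref{sym} holds for every nonconstant $Q$ such that
$$
(1+x)^{\rho(\beta,g)-1}(1-x)^{\rho(\alpha,h)-1}\quad\text{divides}\quad Q' .
$$
There is a three-term recurrence relation for large $n$ if and only if $T_\beta\Rc\subset\Rc$ and $T_\alpha\Sc\subset\Sc$.
\end{corollary}

For generic parameters, the first claim is the condition of \cite[Theorem 4.1]{ddI}. For integer parameters it lowers both exponents of \cite[Corollary 4.6]{ddI} by one. We now work out the two examples for which \cite{ddI} gives computational evidence.

\begin{example}
In \cite[Example 4.5]{ddI}, $\alpha=1/2$, $\beta=1/3$, the space $\Sc$ is spanned by $\theta+1/2$, and $\Rc$ is spanned by
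$$
R=\theta+1=U_1+\tfrac16,\qquad\tilde R=\theta^3+\tfrac13\theta^2+\tfrac23\theta+1=U_3+\tfrac{10}3U_2+\cdots .
$$
The condition on $\Sc$ is $Q'(1)=0$. Write $Q=\sum_ic_i(1+x)^i$. Since $T_\beta R$ is a nonzero constant, we must have $c_1=0$. Moreover,
$$
T_\beta^2\tilde R=\tfrac{320}3R+\tfrac{320}{27},\qquad T_\beta^3\tilde R=-\tfrac{1280}9,
$$
so the only other condition is $c_2=12c_3$. The solutions of \eqref{stab} are therefore spanned by the $Q$ such that $(1+x)^3(1-x)$ divides $Q'$, together with one quartic, whose derivative is $(x^2-1)(5x+13)$. This is the structure conjectured in \cite{ddI}. (The quartic printed there is the one obtained when $R$ and $\tilde R$ are evaluated at $-\theta_n$.)
\end{example}

\begin{example}
In \cite[Example 4.8]{ddI}, $\alpha=2$, $\beta=1$, the space $\Rc$ is spanned by $R=\theta+1$, and $\Sc$ is spanned by $S=\theta^2+2\theta/3+1/2$. Here $T_\beta R=0$ and $T_\alpha S=-38/3$. So \eqref{stab} reads $Q'(1)=0$, which is the algebra conjectured there.
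\end{example}

\section{Differential equations}

\begin{lemma}\label{eig}
Let $(q_n)_n$ be of Jacobi type. If $D\in\PP[\partial]$ does not raise degrees and its transpose $P$ preserves $M$, then $q_n$ is an eigenfunction of $D$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{mod}(3), $P$ preserves $M\cap\N^{n-m-1}=M_n$. So $Dq_n$ lies in the annihilator of $M_n$ in $\PP_n$, and Lemma \ref{ort} applies.
\end{proof}

The existence of $D$ in the next theorem is known for the families of \cite{ddI}; see \cite{GY,Il,ddI1}. The operators below are modelled on those of \cite{ddI1}. We include a short proof because our class is slightly larger.

\begin{theorem}\label{exi}
Every sequence of Jacobi type satisfies an equation \eqref{de}. For any such equation, $a_N(-1)=a_N(1)=0$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the transpose of the second-order operator with eigenfunctions $J_n$ and eigenvalues $\theta_n$. Then $\Theta(J_n\mu)=\theta_nJ_n\mu$ and $\Theta v_\pm(R)=v_\pm(\theta R)$. For polynomials $f_0,\dots,f_m$ of degree less than $k$, put
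$$
P=f_0(\Theta)+\sum_{i=1}^{m_1}R_i(\Theta)E_-f_i(\Theta)+\sum_{i=1}^{m_2}S_i(\Theta)E_+f_{m_1+i}(\Theta).
$$
This is the transpose of an operator that does not raise degrees. By \eqref{dif} and Lemma \ref{mod}, modulo $\PP\mu$,
$$
P(J_n\mu)\equiv\frac2\kappa\Big(J_n(-1)\sum_if_i(\theta_n)v_-(R_i)-J_n(1)\sum_if_{m_1+i}(\theta_n)v_+(S_i)\Big).
$$
Thus $P(\PP\mu)\subset M$. Since $J_n(\pm1)\ne0$, we also see that $P=0$ only if all the $f_i$ vanish. So these operators form a space of dimension $(m+1)k$.

Fix $g\ge1$ with $V\subset\N_{g,g}$. By Lemma \ref{mod}(3), $Pv_-(R_i)\in\N_{k+2g,g}$ and $Pv_+(S_i)\in\N_{g,k+2g}$. Hence $PV\subset M$ imposes at most $m(k+3g)$ linear conditions, and for large $k$ some nonscalar $P$ satisfies them. By Lemma \ref{eig}, the corresponding $D$ has $q_n$ as an eigenfunction for all $n$ greater than some $n_0$. If $\chi$ is the characteristic polynomial of $D$ on $\PP_{n_0}$, then $\chi(D)$ has every $q_n$ as an eigenfunction.

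Now take any equation \eqref{de}. By induction, \eqref{dif} and Lemma \ref{mod} give $\partial^l\mu\equiv\mu_{\alpha,\beta-l}$ modulo $\N_{l-1,l}$, for $l\ge1$. Therefore
$$
P^j\mu\equiv\big((-1)^Na_N(-1)\big)^j\mu_{\alpha,\beta-jN}\pmod{\N_{jN-1,jN}} .
$$
Since $P^j\mu\in M\subset\N_{g,g}$ for all $j$, we get $a_N(-1)=0$. The proof at $1$ is the same.
\end{proof}

\begin{theorem}\label{quasi}
Let $(q_n)_n$ satisfy \eqref{de}, and assume one of the following:
\begin{enumerate}
\item for some $m$ and all large $n$, $q_n\in\spn\{J_n,\dots,J_{n-m}\}$;
\item $\PP\mu$ is a subspace of finite codimension in $M$.
\end{enumerate}
Then $(q_n)_n$ is of Jacobi type with parameters $\alpha,\beta$. In particular, it is bispectral.
\end{theorem}

\begin{proof}
Assume (1). Then $\PP\mu\subset M$. For $u\in M$ and large $n$, the sequence $\langle u,J_n\rangle$ solves a fixed difference equation that determines each term from the $m$ previous ones. Hence $\dim M/\PP\mu\le m$, and (2) holds.

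Assume (2). The space $M\cap\N$ is $P$-invariant and contains $\PP\mu$, so it equals $M$ by Lemma \ref{fin}(2). Hence $M\subset\N_{g,g}$ for some $g$. Choose $e\in\PP$ with
$$
e\equiv1\pmod{(1+x)^{g+2N}},\qquad e\equiv0\pmod{(1-x)^{g+2N}} .
$$
The coefficients of $Pe-eP$ are divisible by $\sigma^{g+N}$. By Lemma \ref{mod},
$$
(Pe-eP)M\subset\sigma^{g+N}\N_{g+N,g+N}\subset\PP\mu .
$$
So $M+eM$ is $P$-invariant. It lies in $\N_{g,g}$, in which $M$ has finite codimension. Lemma \ref{fin}(1) then gives $eM\subset M$.

On $\N_{g,g}$ we have $e\big(v_-(R)+v_+(S)\big)\equiv v_-(R)$ modulo $\PP\mu$. It follows that
$$
M=\PP\mu\oplus v_-(\Rc)\oplus v_+(\Sc)
$$
for some finite dimensional spaces $\Rc$ and $\Sc$. By Lemmas \ref{ort} and \ref{eig}, the determinants \eqref{det} with these data are eigenfunctions of $D$ for large $n$. By Lemma \ref{fin}(3), they are multiples of the $q_n$. The last claim follows from Corollary \ref{div}.
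\end{proof}

\section{Characterization of the Jacobi type polynomials}

We now start from an arbitrary bispectral sequence. Multiplying $D$ by a constant, we take $\lambda$ monic. Consider the polynomial
$$
\Phi(X,Y)=\prod_{j=-r}^r\ \prod_{w:\,\lambda(w)=Y}\big(X-\lambda(w+j)\big)=\sum_{i,k}c_{i,k}X^iY^k,
$$
where the roots $w$ are counted with multiplicity. It is monic in $X$, of degree $A=(2r+1)d$. For $|j|\le r$ it vanishes at $(\lambda(n+j),\lambda(n))$ and at $(\lambda(n),\lambda(n+j))$. By \eqref{de} and \eqref{rr}, the operators $\sum c_{i,k}D^iQD^k$ and $\sum c_{i,k}D^kQD^i$ annihilate every $q_n$, so both are zero. Transposing the second one, we get
\begin{equation}\label{adc}
\sum_{i,k}c_{i,k}D^iQD^k=0,\qquad\sum_{i,k}c_{i,k}P^iQP^k=0 .
\end{equation}

\begin{lemma}\label{lead}
For a bispectral sequence, either $a_N=c(x-x_0)^p$ with $0\le p\le N$, or $N$ is even and $a_N=c\big((x-x_0)(x-x_1)\big)^{N/2}$ with $x_0\ne x_1$.
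\end{lemma}

\begin{proof}
We proceed in three steps.

\smallskip
\noindent\textsl{First step: an equation for $Q$.} Write $\Phi(Y+Z,Y)=\sum b_{i,k}Z^iY^k$ and $\ad B=DB-BD$. The first identity in \eqref{adc} becomes
\begin{equation}\label{adb}
\sum_{i,k}b_{i,k}\ad^i(Q)D^k=0 .
\end{equation}
As $Y\to\infty$, the roots of $\lambda(w)=Y$ are asymptotic to the $d$-th roots of $Y$, and $\lambda(w+j)-\lambda(w)=jd\,w^{d-1}+O(w^{d-2})$. Hence $b_{i,k}\ne0$ implies $k\le(A-i)(1-1/d)$. The terms of $\Phi(Y+Z,Y)$ for which equality holds add up to
$$
\prod_{j=-r}^r\big(Z^d-(jd)^dY^{d-1}\big).
$$

Near a point where $a_N\ne0$, fix a branch of $a_N^{1/N}$ and put $z=\int a_N^{-1/N}dx$. If $B=b\,a_N^{l/N}\partial^l+\text{lower order terms}$, then
$$
\ad B=N\frac{db}{dz}\,a_N^{(l+N-1)/N}\partial^{l+N-1}+\text{lower order terms}.
$$
So $\ad^i(Q)D^k$ has order at most $l=i(N-1)+kN$, and its coefficient of $\partial^l$ is $N^ia_N^{l/N}d^iQ/dz^i$. Since $d\le N$, every term of \eqref{adb} has $l\le A(N-1)$. If $d<N$, equality requires $i=A$. Taking the coefficient of $\partial^{A(N-1)}$ in \eqref{adb}, we obtain
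$$
\frac{d^AQ}{dz^A}=0\quad\text{if }d<N,\qquad\prod_{j=-r}^r\Big(\frac{d^N}{dz^N}-j^N\Big)Q=0\quad\text{if }d=N .
$$
Thus $Q(x)=\Pi(z)$, where $\Pi$ is a nonconstant polynomial if $d<N$ and a nonconstant exponential polynomial if $d=N$. Continuation along a loop that avoids the zeros of $a_N$ changes $z$ into $\zeta z+c$, with $\zeta^N=1$. Since $Q$ is single-valued,
\begin{equation}\label{inv}
\Pi(\zeta z+c)=\Pi(z)\quad\text{identically in }z .
\end{equation}

\smallskip
\noindent\textsl{Second step: the case $d<N$.} The maps in \eqref{inv} fix the centroid of the zeros of $\Pi$. We choose the constant of integration so that this centroid is $0$. Then $f=z^N$ is a single-valued function of $x$. Since $\Pi(z)=Q(x)$, it is locally bounded and has polynomial growth, so it is a nonconstant polynomial. It satisfies
$$
a_N(f')^N=N^Nf^{N-1}.
$$
Every zero of $f'$ is therefore a zero of $f$, which forces $f$ to have a single distinct zero. As $a_N$ divides $f^{N-1}$, it has the first form in the statement.

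\smallskip
\noindent\textsl{Third step: the case $d=N$.} Now $a_N$ is monic of degree $N$. Start near infinity, with the branch $a_N^{1/N}\sim x$. A large circle changes $z$ into $z+2\pi i$. So $\Pi$ is a linear combination of exponentials $e^{jz}$, $j\in\ZZ$, and some $j\ne0$ occurs. By \eqref{inv}, $\zeta j\in\ZZ$, and hence $\zeta=\pm1$ for every loop. A loop around a zero of $a_N$ of multiplicity $p$ has $\zeta=e^{-2\pi ip/N}$. Thus $p=N/2$ or $p=N$.
\end{proof}

In the next three lemmas, $(q_n)_n$ is bispectral and $a_N=c\,\sigma^{N/2}$. We work at one of the points $x=\pm1$, with local variable $t=1\mp x$. Let $\A$ be the set of polynomials $f$ such that, in every $\PP[\partial]$-module, multiplication by $f$ sends $P$-finite elements to $P$-finite elements. By Lemma \ref{fin}(1), $\A M\subset M$.

\begin{lemma}\label{den}
$\A$ is an algebra, and there is $j_0$ such that, for every $j\ge j_0$, it contains a polynomial with a zero of order exactly $j$ at $t=0$. Hence every multiple of $t^{j_0}$ is congruent to an element of $\A$ modulo any given power of $t$.
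\end{lemma}

\begin{proof}
The operators of $\PP[\partial]$ that preserve $P$-finite elements in every module form an algebra containing $P$. This algebra contains $Q$. Indeed, if $W$ is finite dimensional and $P$-invariant, then so is $\sum_{i<A}P^iQW$, by \eqref{adc}. It then contains the $N$-fold commutator of $P$ with $Q$, which is $\pm N!\,a_N(Q')^N$. So $\A$ is an algebra containing $Q$ and $a_N(Q')^N$.

By the polynomial form of L\"uroth's theorem \cite[Chapter 1]{Sc}, a subfield of $\CC(x)$ that contains $\CC$ and a nonconstant polynomial is generated by one polynomial. Let $\CC(y)$, $y\in\PP$, be the field of fractions of $\A$. The polynomial $a_N(y')^N=a_N(Q')^N/(dQ/dy)^N$ belongs to $\CC(y)$. Hence it equals $b(y)$ for a polynomial $b$, and comparing degrees gives $\deg b=N$.

Suppose that $b(y(x_0))=0$, and let $e$ be the order of the zero of $y-y(x_0)$ at $x_0$. The multiplicity of $y(x_0)$ as a zero of $b$ is
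$$
N\Big(1-\frac1{2e}\Big)\quad\text{if }x_0=\pm1,\qquad N\Big(1-\frac1e\Big),\ \text{with }e\ge2,\quad\text{if }x_0\ne\pm1 .
$$
All these numbers lie in $[N/2,N)$. So $b$ has exactly two distinct zeros, both of multiplicity $N/2$, and therefore $e=1$ at $x_0=\pm1$.

Thus $y-y(\pm1)$, which is a quotient of two elements of $\A$, has a simple zero at $t=0$. The orders at $t=0$ of the nonzero elements of $\A$ then form a semigroup of nonnegative integers that generates $\ZZ$. Such a semigroup contains all large integers.
\end{proof}

Consider \eqref{ind} for $B=P-\omega$, $\omega\in\CC$. The operator $e^{-\phi}Be^\phi$ contains a nonzero multiple of $t^{-N/2}\vartheta^N$, so
$$
\delta_\phi\ge N/2>0 .
$$
In particular, $\delta_\phi$ and $I_\phi$ do not depend on $\omega$. The following count is the key to the main theorem.

\begin{lemma}\label{cnt}
Let $f=e^\phi t^c\psi\ne0$ be a formal solution \eqref{formal} of $Pf=\omega f$, and let $l$ be the degree of $\psi$ in $\log t$. Then $I_\phi$ has at least $(l+1)\delta_\phi$ zeros in $c+k^{-1}\ZZ$, counted with multiplicity.
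\end{lemma}

\begin{proof}
Write $\delta=\delta_\phi$, and let $Z$ be the number of these zeros. Let $Y$ be the space of $P$-finite elements of $e^\phi t^c\CC((t^{1/k}))[\log t]$. For $\nu\in k^{-1}\ZZ$ put
$$
Y_\nu=Y\cap e^\phi t^{c+\nu}\CC[[t^{1/k}]][\log t],\qquad d_\nu=\dim Y_\nu/Y_{\nu+1/k} .
$$
We estimate $\dim Y/Y_\nu$ from above and from below.

The operator $P$ maps $Y_\nu/Y_{\nu+1/k}$ into $Y_{\nu-\delta}/Y_{\nu-\delta+1/k}$. On leading coefficients, which are polynomials in $L=\log t$, it acts as $I_\phi(c+\nu+d/dL)$. The dimension of the kernel is at most the multiplicity $m_\nu$ of $c+\nu$ as a zero of $I_\phi$. Hence
$$
d_\nu\le d_{\nu-\delta}+m_\nu .
$$
If $m_{\nu'}=0$ for all $\nu'\le\nu$, then $d_\nu=0$. Otherwise the iterates under $P$ of an element of order $\nu$ would have orders $\nu,\nu-\delta,\nu-2\delta,\dots$, and that element would not be $P$-finite. It follows that $d_\nu\le\sum_{i\ge0}m_{\nu-i\delta}$. So the sum of the $d_\nu$ over a half-open interval of length $\delta$ is at most $Z$, and
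$$
\dim Y/Y_\nu\le Z\nu/\delta+O(1),\qquad\nu\to+\infty .
$$

On the other hand, $f_i=e^\phi t^c\,d^i\psi/dL^i$, $0\le i\le l$, are also solutions, and so $\A f_i\subset Y$. Their degrees in $L$ are distinct. Comparing the coefficients of $L^l,\dots,L^0$ in turn, we find a constant $C$ with the following property: if $h_i\in\A$ and $\sum h_if_i\in Y_\nu$, then every $h_i$ vanishes at $t=0$ to order at least $\nu-C$. By Lemma \ref{den},
$$
\dim Y/Y_\nu\ge(l+1)\nu-O(1).
$$
The two estimates give $Z\ge(l+1)\delta$.
\end{proof}

\begin{lemma}\label{loc}
The equation $Pf=\omega f$ has a regular singular point at $t=0$. There are numbers $K_0$ and $\tau$, independent of $\omega$, such that every local solution is $O(|t|^{-K_0})$ on sectors, and it changes by an element of $t^\tau\CC\{t\}$ after one turn around $t=0$.
\end{lemma}

\begin{proof}
Since $P$ preserves $\CC[[t]]$, the polynomial $I_0$ vanishes at $0,1,\dots,\delta_0-1$. Suppose that $\deg I_0<N$. Then $\delta_0>N/2$, and there is a formal solution with $\phi\ne0$. Lemma \ref{cnt} gives
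$$
\deg I_0+\deg I_\phi\ge\delta_0+\delta_\phi>N,
$$
which is impossible. So the point is regular singular, $\delta_0=N/2$, and we may take $k=1$.

By Lemma \ref{cnt}, a class modulo $\ZZ$ that contains a zero of $I_0$ contains at least $N/2$ of them. The class $\ZZ$ is one such class. There are two possibilities.

If there is a second class, then each of the two has exactly $N/2$ zeros, and Lemma \ref{cnt} excludes logarithms. We take for $\tau$ the zero with least real part in the second class.

If all the zeros are integers, then Lemma \ref{cnt} shows that the solutions have degree at most one in $\log t$. We take for $\tau$ the least zero.

In both cases the claims follow, because $I_0$ does not depend on $\omega$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $(q_n)_n$, $\deg q_n=n$, be a sequence of polynomials. The following are equivalent.
\begin{enumerate}
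\item It satisfies \eqref{de} and \eqref{rr}, and $a_N$ has at least two distinct zeros.
\item It satisfies \eqref{de} and, after an affine change of variable, there are $\alpha,\beta,m$ such that $q_n\in\spn\{J_n^{\alpha,\beta},\dots,J_{n-m}^{\alpha,\beta}\}$ for large $n$.
\item After an affine change of variable, it is of Jacobi type.
\end{enumerate}
In that case every equation \eqref{de} has even order, with $a_N=c(1-x^2)^{N/2}$ in the new variable, and the recurrence relations are those of Theorem \ref{alg}.
\end{theorem}

\begin{proof}
Theorem \ref{exi} and Corollary \ref{div} show that (3) implies (1) and (2). Together with Lemma \ref{lead}, they also give the form of $a_N$. Theorem \ref{quasi} shows that (2) implies (3).

Assume (1). By Lemma \ref{lead} we may suppose that $a_N=c\,\sigma^{N/2}$. We choose $j_0$ as in Lemma \ref{den}, valid at both points $\pm1$. We verify hypothesis (2) of Theorem \ref{quasi} in three steps.

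\smallskip
\noindent\textsl{First step.} There are an integer $K$ and a functional $\mu_0=\mu_{\alpha_0,\beta_0}$, with $\operatorname{Re}\alpha_0>0$ and $\operatorname{Re}\beta_0>0$, such that $\sigma^KM\subset\PP\mu_0$.

For $u\in\PP^*$ put $F_u(x)=\sum_{i\ge0}\langle u,x^i\rangle x^{-i-1}$. We have $F_{\partial u}=F_u'$ and $F_{xu}=xF_u-\langle u,1\rangle$. So $u\mapsto F_u$ commutes with $E_\pm$, and hence with $P$. Thus $F_n=F_{\ell_n}$ solves $PF_n=\lambda(n)F_n$.

Infinity is a regular singular point of this equation, because $\deg a_i\le i$ and $\deg a_N=N$. So $F_n$ converges near infinity. The only finite singular points are $\pm1$, and therefore $F_n$ extends holomorphically to the complement of $[-1,1]$ in the Riemann sphere. The jump
$$
G_n(x)=F_n(x-i0)-F_n(x+i0),\qquad-1<x<1,
$$
solves the same equation. Near each endpoint, it is the change of a local solution after one turn. By Lemma \ref{loc}, there are $\alpha_1,\beta_1$, independent of $n$, such that
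$$
p_n(x)=(1-x)^{-\alpha_1}(1+x)^{-\beta_1}G_n(x)
$$
is holomorphic in a neighbourhood of $[-1,1]$.

The function $p_n$ can be continued along every path in $\CC\setminus\{\pm1\}$. It is single-valued there, since the fundamental group is generated by loops inside that neighbourhood. So $p_n$ is entire. It has polynomial growth, and is therefore a polynomial.

Take an integer $K$ larger than the two numbers $K_0$ of Lemma \ref{loc}, and such that $\alpha_0=\alpha_1+K$ and $\beta_0=\beta_1+K$ have positive real part. Put $w=(1-x)^{\alpha_0}(1+x)^{\beta_0}$. Shrinking a large circle onto $[-1,1]$, we get for every $f\in\PP$
$$
\langle\sigma^K\ell_n,f\rangle=\frac1{2\pi i}\oint\sigma^KfF_n\,dx=\frac1{2\pi i}\int_{-1}^1fp_nw\,dx .
$$
This proves the first step.

\smallskip
\noindent\textsl{Second step.} We have $\sigma^{j_0}\PP M\subset M$.

Let $M^+=\{u\in\PP^*:\sigma^Ku\in\PP\mu_0\}$, so that $M\subset M^+$. For $u\in M^+$ write
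$$
\sigma^Ku=p_u\mu_0,\qquad W_u=p_u\sigma^{-K}w .
$$
The map $u\mapsto p_u$ has a kernel of dimension $2K$. The space $M^+$ is invariant under $x$ and $\sigma\partial$, and the map $u\mapsto W_u$ commutes with both. The algebra generated by these two operators contains every $\sigma^i\partial^i$, and hence $\sigma^NP$. Therefore, whenever $u$ and $Pu$ both belong to $M^+$,
\begin{equation}\label{W}
W_{Pu}=PW_u,\qquad\deg p_{Pu}\le\deg p_u .
\end{equation}
The inequality holds because $P$ does not raise the order of growth at infinity. Consequently, if $P^ju\in M^+$ for all $j\ge0$, then $u$ is $P$-finite, and so $u\in M$ by Lemma \ref{fin}(1).

Now let $f\in\sigma^{j_0}\PP$, $u\in M$, $j\ge0$ and $l=jN$. By Lemma \ref{den} we can write $f=f_1+(1-x)^lf_2$, with $f_1\in\A$ and $f_2\in\PP$. Then $P^j(f_1u)\in M$. In the operator $(1+x)^lP^j\circ(1-x)^l$, the coefficient of each $\partial^i$ is divisible by $\sigma^i$, so this operator preserves $M^+$. Hence
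$$
(1+x)^lP^j(fu)\in M^+ .
$$
In the same way, $(1-x)^lP^j(fu)\in M^+$. The two factors are coprime, so $P^j(fu)\in M^+$. This holds for all $j$, and therefore $fu\in M$.

\smallskip
\noindent\textsl{Third step.} For suitable $\alpha$ and $\beta$, the space $\PP\mu_{\alpha,\beta}$ is a subspace of finite codimension in $M$.

Since $M$ is infinite dimensional, there is $u\in M$ with $p_u\ne0$. Fix $x_0\ne\pm1$. By the second step, we may multiply $u$ by $\sigma^{j_0}$ and by a power of $x-x_0$, and so assume that the order of $p_u$ at $x_0$ is a multiple $jN$ of $N$. Since $a_N(x_0)\ne0$, it follows from \eqref{W} that $p_{P^ju}(x_0)\ne0$.

So the polynomials $p_u$, $u\in M$, have no common zero other than $\pm1$. The ideal they generate then contains some power $\sigma^i$. By the second step,
$$
\sigma^{i+j_0}\PP\mu_0\subset\sigma^{K+j_0}\PP M\subset M\subset M^+ .
$$
The space on the left is $\PP\mu_{\alpha,\beta}$, with $\alpha=\alpha_0+i+j_0$ and $\beta=\beta_0+i+j_0$, and it has finite codimension in $M^+$. Theorem \ref{quasi} now gives (3).
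\end{proof}

Theorem \ref{main} and the results of \cite{CS} might suggest that every bispectral sequence satisfying \eqref{sym} is a combination of a fixed number of consecutive Hermite, Laguerre, Jacobi or Bessel polynomials. We end by showing that this fails when $a_N$ has a single zero. The example was suggested by the fourth-order operators of Hilgert, Kobayashi, Mano and M\"ollers \cite{HKMM}.

\begin{example}\label{exotic}
Put $\Delta=\partial^2+2\partial$ and
$$
D=x^2\Delta^2+5x(\partial+1)\Delta+4\Delta .
$$
Define polynomials $e_k$ and $q_n$, of degrees $k$ and $n$, by
$$
G=e^{x(\sqrt{1+v}-1)}=\sum_{k\ge0}e_k(x)v^k,\qquad q_n=\sum_{k=0}^n\frac{(-1)^k(-n)_k(n+3/2)_k}{k!^2}\,e_k .
$$
We have $\Delta G=vG$, $x(\partial+1)G=2(1+v)G_v$ and $x^2G=4(1+v)G_{vv}+2G_v$. These identities give
\begin{align*}
De_k&=(4k^2+6k)e_k+4k^2e_{k-1},\\
x^2e_k&=4(k+1)(k+2)e_{k+2}+2(k+1)(2k+1)e_{k+1}.
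\end{align*}
Under the linear map $e_k\mapsto(-y)^k$, the polynomial $q_n$ becomes ${}_2F_1(-n,n+3/2;1;y)$. These are the orthogonal polynomials for the weight $\sqrt{1-y}$ on $(0,1)$. The operators $D$ and $x^2$ become
$$
L=4y(y-1)\partial_y^2+(10y-4)\partial_y,\qquad X=\big(yL+2y(1-y)\partial_y\big)\circ y .
$$
Hence $Dq_n=(4n^2+6n)q_n$. The operator $L$ is symmetric for the weight, and integration by parts shows that the adjoint of $X$ sends $y^k$ to a polynomial with leading term $(4(k+1)^2+8k+11)y^{k+2}$. So both $X$ and its adjoint raise degrees by exactly two. Therefore \eqref{sym} holds for all $n$, with $Q(x)=x^2$.

Suppose that, for large $n$, $q_n$ were a combination of a fixed number of consecutive orthogonal polynomials for some functional $u\ne0$. Then $u$ and $xu$ would both belong to $M$. For any $u\in M$ there is a polynomial $p$ such that, for small $v>0$,
$$
\hat u(v):=\sum_{k\ge0}\langle u,e_k\rangle v^k=\int_0^1\frac{p(y)\sqrt{1-y}}{1+vy}\,dy=r_1(v)+r_2(v)\sqrt{1+1/v}\,\arsinh\sqrt v .
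$$
Here $r_1$ is rational and $r_2(v)=2p(-1/v)/v$, which is nonzero when $u\ne0$. On the other hand, $\widehat{xu}=2\sqrt{1+v}\,\hat u'$. The coefficient of the transcendental function $\arsinh\sqrt v$ in $\widehat{xu}$ is thus a nonzero element of $\sqrt v\,\CC(v)$. It does not belong to $\sqrt{1+1/v}\,\CC(v)$. So $xu\notin M$, a contradiction.
\end{example}

\end{document}
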